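\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\cok{\mathbf{Cok}}
\newcommand\Aut{\mathbf{Aut}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\crk{\operatorname{crk}}
\newcommand\mult{\operatorname{mult}}
\newcommand\supp{\operatorname{supp}}
\newcommand\CB{\mathcal{B}}
\newcommand\CD{\mathcal{D}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\CP{\mathcal{P}}
\newcommand\CQ{\mathcal{Q}}
\newcommand\CS{\mathcal{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

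\begin{document}

\title{A short proof of global universality of sandpile groups and random matrix cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wood proved that the sandpile group of an Erd\H{o}s--R\'enyi random graph is cyclic with limiting probability $\prod_{i\ge1}\zeta(2i+1)^{-1}$. We give a short elementary deduction of this result from Wood's theorem on finitely many primes. One argument treats all primes above a constant, without inverse Littlewood--Offord theory. It applies to every fixed edge probability, and also to random symmetric and skew-symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, let $L$ be its Laplacian, and let $L_k$ be the upper left $k\times k$ corner of $L$. The \emph{sandpile group} of $G$, also called its Jacobian or critical group, is
$$S_G=\cok(L_{n-1})=\Z^{n-1}/L_{n-1}\Z^{n-1}.$$
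The frequency with which this group is cyclic was the subject of a question of Lorenzini \cite{Lor} and of a conjecture in \cite{CKLPW}. It was determined by Nguyen and Wood \cite{NW}. Our purpose is to give a much shorter proof of their theorem.

\begin{theorem}\label{thm:lap}
Fix $0<q<1$ and let $G\in G(n,q)$. Then
$$\lim_{n\to\infty}\P(S_G\text{ is cyclic})=\prod_{i=1}^\infty\zeta(2i+1)^{-1}\approx .7935.$$
\end{theorem}

In \cite{NW} this is proved for $q=1/2$, with a sketch for other $q$. Our proof is complete at the end of Section~\ref{sec:final}. The only result about random matrices that it quotes is Wood's theorem on a fixed finite set of primes \cite{Wood}, which is also the starting point of \cite{NW}.

The method gives the two companion theorems of \cite{NW} as well. Let $\xi$ be a random integer. We assume that it is \emph{$\alpha$-balanced} for some $\alpha>0$, meaning that no residue class modulo a prime has probability above $1-\alpha$, and that
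\begin{equation}\label{eq:moment}
\E\,\log^{40}(2+|\xi|)<\infty.
\end{equation}
Let $x_{ij}=x_{ji}$, for $i\le j$, be independent copies of $\xi$. Put $M_n=(x_{ij})_{i,j\le n}$ and $A_n=(\operatorname{sgn}(j-i)\,x_{ij})_{i,j\le n}$.

\begin{theorem}\label{thm:sym}
The probability that $\cok(M_n)$ is cyclic tends to $\prod_{i\ge1}\zeta(2i+1)^{-1}$.
\end{theorem}

Let $\CS$ be the class of squares of finite abelian groups. For $B\in\CS$, let $\Sp(B)$ be the stabilizer in $\Aut(B)$ of a non-degenerate alternating pairing $B\times B\to\C^*$.

\begin{theorem}\label{thm:alt}
The probability that $\cok(A_{2n})$ is the square of a cyclic group tends to
$$\zeta(2)\prod_{i\ge1}\zeta(2i+1)^{-1}\prod_p(1-p^{-2}+p^{-3}).$$
For an abelian group $\Gamma$, the probability that $\cok(A_{2n+1})\simeq\Gamma$ tends to $|\Sp(B)|^{-1}\prod_{i\ge1}\zeta(2i+1)^{-1}$ if $\Gamma\simeq\Z\times B$ with $B\in\CS$, and to $0$ otherwise.
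\end{theorem}

The arXiv version of \cite{NW} states these two theorems with no condition on the size of $\xi$, but its proof takes the entries to be bounded. Condition \eqref{eq:moment} is much weaker than boundedness. We show in Section~\ref{sec:remarks} that both theorems are false if it is simply omitted.

\begin{center}
{\bf Past work and the contribution of this paper}
\end{center}

\subsection{Local statistics}
A statistic of an abelian group is \emph{local} if it involves only finitely many primes. For Haar random $p$-adic matrices, the limiting cokernel was found in \cite{CKLPW} in the symmetric case and in \cite{BKLPR} in the skew-symmetric case. Wood \cite{Wood} determined the local statistics of $S_G$ and $\cok(M_n)$, which gives the upper bounds in Theorems~\ref{thm:lap} and~\ref{thm:sym}. Those of $\cok(A_n)$ were found in \cite{NW} by the moment method. Shen \cite{Shen} reproved them, with rates, by an exposure process going back to Maples \cite{Map}.

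\subsection{Global statistics}
For the lower bound in Theorem~\ref{thm:lap} one must exclude corank two or more modulo all large primes, and primes as large as $n^{n/2}$ can matter. Nguyen and Wood split these primes into two ranges. Up to $\exp(n^c)$ they count structured vectors, using \cite{FJLS}, and follow the rank through linearly many steps with error $\exp(-n^c)$. Beyond $\exp(n^c)$ they prove bilinear and quadratic inverse Littlewood--Offord theorems, pass to graphs with prescribed degrees, and lift generalized arithmetic progressions to characteristic zero. These arguments occupy \cite[Sections 5--9]{NW} and three appendices. We know of no other proof. Xiang's recent work \cite{Xiang} on a related problem also uses two ranges, inverse theory and lifting.

\subsection{Proof methods}
The determinant of $L_{n-2}$, when non-zero, has $O(n\log n)$ prime factors, and only these can divide two invariant factors of $L_{n-1}$. So an error of $n^{-1-\varepsilon}$ per prime is affordable. The Erd\H{o}s--Littlewood--Offord inequality gives only $n^{-1/2}$. However, the inequality of S\'ark\"ozy--Szemer\'edi \cite{SS} and Hal\'asz \cite{Hal} gives $mn^{-3/2}$ for a vector in which no value is repeated more than $m$ times. We use it twice.
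\begin{itemize}
\item (Level sets, Section~\ref{sec:level}) Suppose that the largest level set of a kernel vector has size $m$. Locating this set costs about $(n/m)^m$ in a union bound, while most of its $m$ rows contribute a factor $1/p+O(mn^{-3/2})$ each. This forces $m<\max(n^{2/5},np^{-2/3})$, for all large $p$ at once.
\vskip .05in
\item (Two vertices, Section~\ref{sec:final}) With level sets this small, the same inequality gives the error $n^{-11/10}$ per prime. It is then enough to remove and restore two vertices.
\end{itemize}

What is new is this combination. The individual devices are known. Bordering a symmetric matrix and decoupling the resulting quadratic form come from Costello, Tao and Vu \cite{CTV}. Restricting attention to the prime factors of a determinant, and comparing $\Q$ with one auxiliary prime, come from \cite{NW22,NW}. Averaging over a deleted coordinate appears in \cite{RV08}, and together with a count of prime factors in \cite{Xiang}. Paying for a set of coordinates with the rows that it frees is the strategy of \cite{RV16}. Level sets of almost kernel vectors were studied in characteristic zero in \cite{LLTTY,FKSS}.

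\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $S^c=[n]\setminus S$. The letter $p$ always denotes a prime.

{\bf Analysis:} The constants $c,C>0$ and all implied constants depend only on $q$, or on the law of $\xi$, unless indicated. In particular they do not depend on $p$. We take $n$ sufficiently large. We write $e(z)=\exp(2\pi\sqrt{-1}\,z)$, and $\|z\|$ is the distance from $z$ to $\Z$.

{\bf Linear algebra:} For an integral matrix $X$, let $X/p$ be its reduction modulo $p$, and put $\crk_pX=\dim\ker(X/p)$. The submatrix with rows $I$ and columns $J$ is $X_{I\times J}$. A \emph{level set} of a vector $v$ is a set $\{i:v_i=a\}$, and $\mult(v)$ is the size of the largest one.

\subsection{Laplacian sampling}
In the graph model, $x_{ij}$ is the indicator of the edge $ij$. Thus $L_{ij}=-x_{ij}$ for $i\neq j$, and $L_{ii}=\sum_{j\ne i}x_{ij}$. Every row of $L$ has $\ell^1$-norm at most $2n$, so every minor has absolute value at most $H:=(2n)^n$. A non-zero minor therefore has at most $\log_2H$ prime factors. With the other models in mind, we use only that
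\begin{equation}\label{eq:H}
\log H=O(n^{21/20}).
\end{equation}

For disjoint $U,V\subset[n]$, let $\CF(U,V)$ be the $\sigma$-algebra generated by the numbers $d_u=\sum_{s\in V}x_{us}$ for $u\in U$, together with all $x_{ij}$ other than those between $U$ and $V$. It determines $L_{V^c\times U}$, including the diagonal entries, and it grows when $V$ shrinks. Given $\CF(U,V)$, the neighborhoods in $V$ of the vertices $u\in U$ are independent uniform subsets of sizes $d_u$. This gives the following.

\begin{fact}\label{fact:urn}
Let $s\in V$. Given $\CF(U,V)$, the variables $x_{us}$ for $u\in U$ are independent, and $x_{us}=1$ with probability $d_u/|V|$.
\end{fact}

For $|V|=2$ this is the neighbor reshuffling of \cite{NW}.

\section{The global statistics from the main inputs}\label{sec:inputs}

For a finite set $P$ of primes and a finitely generated abelian group $\Gamma$, put $\Gamma_P=\Gamma\otimes\prod_{p\in P}\Z_p$. For a finite abelian group $B$, let $\omega(B)$ be the number of perfect symmetric bilinear pairings $B\times B\to\C^*$, divided by $|B||\Aut(B)|$.

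\begin{theorem}[{\cite[Theorem 1.1 and Section 9]{Wood}, \cite{CKLPW}}]\label{thm:wood}
Let $\Gamma_n$ be $S_G$ or $\cok(M_n)$, and let $P$ be a finite set of primes. For every finite abelian group $B$ with $B=B_P$,
$$\lim_{n\to\infty}\P((\Gamma_n)_P\simeq B)=\omega(B)\prod_{p\in P}\prod_{i\ge0}(1-p^{-2i-1}).$$
These limits sum to $1$ over all such $B$.
\end{theorem}

The main work of the paper is the next statement, proved in Sections~\ref{sec:tools}--\ref{sec:final}.

\begin{proposition}\label{prop:lap}
For all $K\ge2$,
$$\P(\exists\,p>K:\ \crk_pL_{n-1}\ge2)=O(K^{-1/2}+n^{-1/20}).$$
\end{proposition}

Section~\ref{sec:iid} adapts the proof to the other models.

\begin{proposition}\label{prop:iid}
For all $K\ge2$, both $\P(\exists\,p>K:\crk_pM_n\ge2)$ and $\P(\exists\,p>K:\crk_pA_n\ge3)$ are at most $O(K^{-1/2})+o(1)$ as $n\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:lap} and~\ref{thm:sym}]
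The cokernel of a square integral matrix $X$ is cyclic exactly when $\crk_pX\le1$ for every $p$. A finite cyclic group has as many perfect pairings as automorphisms, so $\omega(B)=1/|B|$ for cyclic $B$. By Theorem~\ref{thm:wood}, the probability that the corank is at most one for all $p\le K$ tends to
$$\prod_{p\le K}\Big(\sum_{j\ge0}p^{-j}\Big)\prod_{i\ge0}(1-p^{-2i-1})=\prod_{p\le K}\prod_{i\ge1}(1-p^{-2i-1}).$$
By Propositions~\ref{prop:lap} and~\ref{prop:iid}, imposing the condition at the remaining primes changes the probability by $O(K^{-1/2})+o(1)$. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

For $A_n$ we need two more inputs. The second is proved in Section~\ref{sec:small}.

\begin{theorem}[{\cite[Theorems 3.9 and 3.11]{BKLPR}}]\label{thm:haar}
The cokernel of a Haar random $n\times n$ alternating matrix over $\Z_p$ converges in distribution along each parity of $n$. For each $p$-group $B\in\CS$, the even limit is $B$ with probability $\frac{|B|}{|\Sp(B)|}\prod_{i\ge0}(1-p^{-2i-1})$, and the odd limit is $\Z_p\times B$ with probability $\frac1{|\Sp(B)|}\prod_{i\ge1}(1-p^{-2i-1})$. In each case these probabilities sum to $1$.
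\end{theorem}

\begin{proposition}\label{prop:small}
Fix $N\ge2$. Along each parity of $n$, the group $\cok(A_n)\otimes\Z/N\Z$ converges in distribution to $\prod_{p\mid N}(Y_p\otimes\Z/N\Z)$, where the $Y_p$ are independent and have the limiting laws of Theorem~\ref{thm:haar}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
By the normal form for integral alternating matrices, $\cok(A_n)\simeq\Z^r\times B'$ with $B'\in\CS$ and $r\equiv n\pmod2$.

For even $n$, this is the square of a cyclic group exactly when $\crk_pA_n\le2$ for all $p$. For $j\ge1$ the group $\Sp((\Z/p^j\Z)^2)=\mathrm{SL}_2(\Z/p^j\Z)$ has order $p^{3j}(1-p^{-2})$. So $Y_p$ is the square of a cyclic group with probability
$$\Big(1+\frac1{(p-1)(1-p^{-2})}\Big)\prod_{i\ge0}(1-p^{-2i-1})=\frac{1-p^{-2}+p^{-3}}{1-p^{-2}}\prod_{i\ge1}(1-p^{-2i-1}).$$
Apply Proposition~\ref{prop:small} with $N=\prod_{p\le K}p$, and conclude as before.

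For odd $n$, Proposition~\ref{prop:iid} gives $\P(r\ge3)\to0$, so only the groups $\Z\times B$ with $B\in\CS$ remain. Take $K\ge|B|$ and $N=|B|\prod_{p\le K}p$. Then $\cok(A_n)\simeq\Z\times B$ exactly when $\cok(A_n)\otimes\Z/N\Z\simeq\Z/N\Z\times B$ and $\crk_pA_n\le2$ for all $p>K$. Apply Propositions~\ref{prop:small} and~\ref{prop:iid}, and let $K\to\infty$.
\end{proof}

\begin{remark}
The same deduction lets one prescribe finitely many Sylow subgroups, and so gives the refinements of the three theorems in \cite{NW}. For example, let $k_0$ exceed every prime factor of $|B|$. The probability that $S_G$ is the product of $B$ and a cyclic group whose order has no prime factor below $k_0$ tends to $\omega(B)\prod_{p<k_0}(1-p^{-1})\prod_{i\ge1}\zeta(2i+1)^{-1}$.
\end{remark}

\section{Treatment for large primes: three elementary estimates}\label{sec:tools}

\subsection{Linear and quadratic forms}
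Fix $\gamma>0$ and distinct $a,b\in\F_p$. We call a random element of $\F_p$ \emph{spread} if it takes each of the values $a,b$ with probability at least $\gamma$. For graphs, $\{a,b\}=\{0,1\}$. The first lemma is a case of Hal\'asz's inequality modulo $p$ (see \cite{Hal,FJLS}), and we include the standard proof.

\begin{lemma}\label{lem:halasz}
Let $x_1,\dots,x_N\in\F_p$ be independent and spread. Let $w\in\F_p^N$ have no zero coordinate. Then for every $r\in\F_p$,
$$\P\Big(\sum_ix_iw_i=r\Big)\le\frac1p+O_\gamma\Big(\frac{\mult(w)}{N^{3/2}}\Big).$$
In particular, this probability is at most $1/p+O_\gamma(N^{-1/2})$.
\end{lemma}

\begin{proof}
By rescaling we may assume that $a-b=1$. Then for $t\in\F_p$,
$$|\E\,e(tx_iw_i/p)|\le1-2\gamma+2\gamma|\cos(\pi tw_i/p)|\le\exp(-\gamma\|tw_i/p\|^2).$$
Put $f(t)=\sum_i\|tw_i/p\|^2$ and $T_s=\{t\in\F_p:f(t)\le s\}$. By Fourier inversion, the probability is at most
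\begin{equation}\label{eq:fourier}
\frac1p\sum_te^{-\gamma f(t)}=\frac1p\int_0^\infty\gamma e^{-\gamma s}|T_s|\,ds.
\end{equation}
Let $m=\mult(w)$, $s_0=N/40$ and $g(t)=\sum_ie(tw_i/p)$. On $T_{s_0}$ we have $\operatorname{Re}g\ge N-2\pi^2f\ge N/2$. Since $\sum_tg(t)=0$ and $\sum_t|g(t)|^2\le pNm$, it follows that $T_{s_0}\ne\F_p$ and $|T_{s_0}|\le4pm/N$.

For $0<s\le s_0$ put $k=\lfloor\sqrt{s_0/s}\rfloor$. The function $\sqrt f$ is subadditive, so the $k$-fold sumset of $T_s$ lies in $T_{s_0}$. The Cauchy--Davenport inequality gives $k(|T_s|-1)\le|T_{s_0}|$, whence $|T_s|\le1+O(\sqrt s\,pmN^{-3/2})$. Insert this into \eqref{eq:fourier}. The range $s>s_0$ contributes at most $e^{-\gamma N/40}=O_\gamma(N^{-3/2})$.
\end{proof}

The next lemma uses the decoupling of \cite{CTV}.

\begin{lemma}\label{lem:quad}
Let $p$ be odd, and let $x\in\F_p^N$ have independent spread coordinates. Let $B$ be a symmetric $N\times N$ matrix over $\F_p$ with at most $N/4$ zeros in each row, and let $\ell$ be an affine function. Then
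$$\P(x^TBx=\ell(x))=O_\gamma(p^{-1/2}+N^{-1/4}).$$
\end{lemma}

\begin{proof}
Put $Q(x)=x^TBx-\ell(x)$. Write $x=(y,z)$, where $y$ has $\lfloor N/2\rfloor$ coordinates, and let $z'$ be an independent copy of $z$. By Cauchy--Schwarz,
$$\P(Q(x)=0)^2\le\P\big(Q(y,z)-Q(y,z')=0\big).$$
The difference is affine in $y$, and the coefficient of $y_i$ is $2\sum_jB_{ij}(z_j-z_j')$. At least $N/4$ of the $B_{ij}$ in this sum are non-zero. By Lemma~\ref{lem:halasz}, each coefficient vanishes with probability $O_\gamma(\delta)$, where $\delta=1/p+N^{-1/2}$. By Markov's inequality, at least half of the coefficients are non-zero except with probability $O_\gamma(\delta)$. When they are, Lemma~\ref{lem:halasz} applied to $y$ shows that the difference vanishes with probability $O_\gamma(\delta)$.
\end{proof}

\subsection{Coranks of principal submatrices}
Part (1) below is an easy case of the quadratic repulsion estimate of \cite{NW}.

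\begin{lemma}\label{lem:corank}
\begin{enumerate}
\item For fixed $U\subset[n]$, fixed $p$ and $r\ge\log^2n$, we have $\P(\crk_pL_{U\times U}\ge r)\le e^{-cr^2}$.
\item With probability $1-O(e^{-n^{1/3}})$, we have $\crk_pL_{S^c\times S^c}\le|S|/20$ for all $p$ and all $S\subset[n]$ with $|S|\ge n^{2/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A symmetric matrix has an invertible principal submatrix whose order is its rank. So if $\crk_pL_{U\times U}=j$, there is a partition $U=J\sqcup D$ with $|D|=j$ such that, modulo $p$, the matrix $L_{J\times J}$ is invertible and
$$L_{D\times D}=L_{D\times J}L_{J\times J}^{-1}L_{J\times D}.$$
The right side does not involve the edges inside $D$, and the equation determines all of them. Hence the probability in (1) is at most $\sum_{j\ge r}n^j\max(q,1-q)^{\binom j2}\le e^{-cr^2}$.

For (2), put $m=|S|$ and $r=m/40$, and suppose that the corank modulo some $p$ exceeds $2r$. If the corank over $\Q$ is at least $r$, then so is the corank modulo $2$. Otherwise $p$ divides at least $r$ non-zero invariant factors. Their product divides a non-zero minor, so $p^r\le H$. In both cases the corank is at least $r$ modulo some prime at most $2H^{1/r}$. By (1), the failure probability is at most
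$$\sum_{m\ge n^{2/5}}n^m\cdot2H^{40/m}e^{-cm^2}.$$
This is $O(e^{-n^{1/3}})$, because $m^3\ge n^{6/5}$ and \eqref{eq:H} give $\log H=o(m^3)$.
\end{proof}

\section{Treatment for large primes: level sets of almost kernel vectors}\label{sec:level}

Put
$$m_p:=\max(n^{2/5},\,np^{-2/3}).$$

\begin{proposition}\label{prop:level}
There is a constant $K_0$ such that the following holds with probability $1-O(e^{-n^{1/3}})$. For every $p>K_0$, every non-constant $v\in\F_p^n$ with $|\supp(Lv)|\le4$ has $\mult(v)<m_p$.
\end{proposition}

\begin{proof}
Call a pair $(p,v)$ \emph{bad} if it violates the conclusion. Fix a prime $p_0>n$, so that $m_{p_0}=n^{2/5}$. For a submatrix $X$ of $L$, let $\CP(X)$ consist of $p_0$ and the primes modulo which $X$ has smaller rank than over $\Q$. The latter primes all divide one non-zero minor, so $|\CP(X)|\le n^2$ by \eqref{eq:H}.

\vskip .05in
{\bf Step 1: a few rows determine the prime and the vector.} Suppose that the conclusion of Lemma~\ref{lem:corank}(2) holds and that a bad pair $(p,v)$ exists. Choose one with $p=p_0$ if possible. Let $S$ be a largest level set of $v$, and put $m=|S|\ge m_p$ and $U=S^c\ne\emptyset$. Since $L$ kills constant vectors, we may assume that $v$ vanishes on $S$. Then $w=v|_U$ satisfies
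\begin{equation}\label{eq:w}
w\text{ has no zero coordinate},\qquad\mult(w)\le m.
\end{equation}
Choose a set $E\supset\supp(Lv)$ of size $4$ and put $\Lambda=L_{E^c\times U}$. Thus $w\in\ker(\Lambda/p)$. If $p\ne p_0$, then $\Lambda$ is injective over $\Q$. Indeed, a primitive integral vector in its kernel, extended by zero on $S$, would give a bad pair at $p_0$.

By Lemma~\ref{lem:corank}(2), the rows of $\Lambda$ indexed by $U\setminus E$ have a kernel of dimension at most $\min(|U|,m/20+4)$ over $\F_p$, and hence also over $\Q$. Over each of the two fields, at most that many further rows cut this kernel down to the kernel of $\Lambda$. So there is $R\subset S\setminus E$ with
\begin{equation}\label{eq:R}
|R|\le\min(4|U|,\,m/9)
\end{equation}
such that $\Lambda'=L_{((U\setminus E)\cup R)\times U}$ has the same kernel as $\Lambda$ over both fields. In particular $p\in\CP(\Lambda')$. Put $V=S\setminus(E\cup R)$. We have shown that, for some triple $(S,E,R)$, the following event occurs.
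\begin{quote}
$\CB(S,E,R)$: for some $p\in\CP(\Lambda')$ with $p>K_0$ and $m_p\le m$, the space $\ker(\Lambda'/p)$ contains a vector satisfying \eqref{eq:w}, and every row of $\Lambda$ indexed by $V$ annihilates this space.
\end{quote}

\vskip .05in
{\bf Step 2: the remaining rows.} Fix a triple as above, with $n^{2/5}\le m<n$, and put $\mu=\min(m,|U|)$. We bound the unconditional probability of $\CB(S,E,R)$. By \eqref{eq:R} we can write $V=\{s_1,\dots,s_h\}\sqcup T$ with $h=\lceil3m/4\rceil$ and $|T|\ge m/8+1$. For $0\le j\le h$ let
$$\CF_j=\CF(U,\,V\setminus\{s_1,\dots,s_j\}).$$
These $\sigma$-algebras increase with $j$. The matrix $\Lambda'$ is $\CF_0$-measurable, and row $s_j$ of $\Lambda$ is $\CF_j$-measurable.

Take $\gamma=\min(q,1-q)/16$. Call step $j$ \emph{good} if, given $\CF_{j-1}$, the variable $x_{us_j}$ is spread for at least $9|U|/10$ vertices $u\in U$. This event lies in $\CF_{j-1}$. If $u$ has at least $q|T|/2$ neighbors and at least $(1-q)|T|/2$ non-neighbors in $T$, then Fact~\ref{fact:urn} shows that $x_{us_j}$ is spread at every step. By Chernoff's bound, each $u$ fails this condition with probability at most $e^{-cm}$, independently of the others. So the probability that some step is not good is at most $2^{|U|}e^{-cm|U|/10}\le e^{-c'\mu n}$, since $m|U|\ge\mu n/2$.

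Now condition on $\CF_0$. For each of the at most $n^2$ primes allowed in $\CB(S,E,R)$, select by a fixed rule a vector $w\in\ker(\Lambda'/p)$ satisfying \eqref{eq:w}, if there is one. The event $\CB(S,E,R)$ implies that one of the selected vectors satisfies
\begin{equation}\label{eq:rows}
\sum_{u\in U}x_{us_j}w_u=0\qquad(1\le j\le h).
\end{equation}
At a good step, Fact~\ref{fact:urn} and Lemma~\ref{lem:halasz} bound the probability of the $j$th equation, given $\CF_{j-1}$, by
$$\rho_p:=\min\Big(1-\gamma,\ \frac1p+\frac{C\mu}{|U|^{3/2}}\Big).$$
The bound $1-\gamma$ comes from a single spread variable. Multiplying over the steps gives
\begin{equation}\label{eq:B}
\P(\CB(S,E,R))\le e^{-c'\mu n}+n^2\max_p\rho_p^{3m/4},
\end{equation}
where the maximum is over the primes $p>K_0$ with $m\ge np^{-2/3}$.

\vskip .05in
{\bf Step 3: the union bound.} The number of triples with $|S|=m$ is at most $n^{O(\mu)}$, by \eqref{eq:R}. So the first terms in \eqref{eq:B} sum to $O(e^{-cn})$. The same holds for the second terms with $|U|\le\sqrt n$, because $\rho_p\le1-\gamma$.

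Now let $|U|>\sqrt n$. We have $(n/m)\,p^{-3/4}\le p^{-1/12}$ and
$$\frac nm\Big(\frac{\mu}{|U|^{3/2}}\Big)^{3/4}=\begin{cases}O(m^{-1/4}n^{-1/8})&\text{if }m\le n/2,\\ O(|U|^{-3/8})&\text{if }m>n/2.\end{cases}$$
Hence $(n/m)\rho_p^{3/4}\le K_0^{-1/12}+o(1)\le1/(4e)$ if $K_0$ is large. The number of triples is also at most $n^42^m\binom nm\le n^4(2en/m)^m$. So the remaining terms sum to at most $\sum_{m\ge n^{2/5}}n^62^{-m}=O(e^{-n^{1/3}})$.
\end{proof}

\section{Treatment for large primes: proof of Proposition~\ref{prop:lap}}\label{sec:final}

Put $\lambda=q(1-q)/2$, and enlarge $K_0\ge2$ so that $m_p\le\lambda n/4$ for $p>K_0$. Let $\CG$ be the event that the conclusion of Proposition~\ref{prop:level} holds and that, for any two vertices, at least $2\lambda n$ other vertices are adjacent to exactly one of them. This event is invariant under relabeling the vertices. By Chernoff's bound, $\P(\CG)=1-O(e^{-n^{1/3}})$. Padding with zeros shows that on $\CG$, for $n-3\le k\le n-1$ and $p>K_0$,
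\begin{equation}\label{eq:corner}
\text{every non-zero $v\in\F_p^k$ with $|\supp(L_kv)|\le1$ has $\mult(v)<m_p$.}
\end{equation}

In the next two lemmas $k\in\{n-3,n-2\}$, and $\CD_k(p)$ is the event that $L_{k+1}/p$ and $L_k/p$ have the same rank.

\begin{lemma}[Removing a vertex]\label{lem:remove}
For any set $\CQ$ of primes above $K_0$ and any integer $j\ge0$,
$$\P\big(\CG\wedge\exists\,p\in\CQ:\crk_pL_{k+1}>j\big)\le2\,\P\big(\CG\wedge\exists\,p\in\CQ:\crk_pL_k\ge j\text{ and }\CD_k(p)\big).$$
\end{lemma}

\begin{proof}
On the left event, choose such a $p$ and a non-zero $v\in\ker(L_{k+1}/p)$. By \eqref{eq:corner}, $v_i\ne0$ for at least half of the $i\in[k+1]$. For each such $i$, row $i$ and column $i$ are combinations of the other rows and columns. Deleting them preserves the rank modulo $p$ and lowers the corank by one. Now average over $i$. By symmetry, every $i$ gives the same probability as $i=k+1$.
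\end{proof}

\begin{lemma}[Restoring a vertex]\label{lem:restore}
For $p>K_0$,
$$\P(\CG\wedge\CD_k(p)\mid L_k)=\begin{cases}O(p^{-1}+n^{-11/10})&\text{if $p$ divides $\det L_k$},\\ O(p^{-1/2}+n^{-1/4})&\text{otherwise}.\end{cases}$$
\end{lemma}

\begin{proof}
Condition on $\CF([k],\{k+1,n\})$. This determines $L_k$ and the set $I$ of those $i\le k$ adjacent to exactly one of $k+1$ and $n$. We may assume that $|I|\ge\lambda n$ and that \eqref{eq:corner} holds for $L_k$, since otherwise $\CG$ fails. Let $x=(x_{i,k+1})_{i\le k}$. By Fact~\ref{fact:urn}, its coordinates in $I$ are independent fair bits, and the others are fixed.

Suppose that $p$ divides $\det L_k$, and fix a non-zero $v\in\ker(L_k/p)$. The event $\CD_k(p)$ puts $x$ in the column space of $L_k/p$, so $x\cdot v=0$. By \eqref{eq:corner}, $v$ has at least $\lambda n/2$ non-zero coordinates in $I$. Lemma~\ref{lem:halasz} bounds the probability by $1/p+O(m_pn^{-3/2})$. This suffices, because $n^{-1/2}p^{-2/3}\le\max(p^{-1},n^{-3/2})$.

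Otherwise let $B=(L_k/p)^{-1}$. The event $\CD_k(p)$ says that $x^TBx$ equals the degree of $k+1$ modulo $p$, and this degree is an affine function of $x$. By \eqref{eq:corner}, each column of $B$ has fewer than $m_p\le|I|/4$ zeros. Apply Lemma~\ref{lem:quad} to $B_{I\times I}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lap}]
We may assume that $K\ge K_0$. Put $\Delta=\det L_{n-2}$. The two lemmas with $k=n-3$, $j=0$ and $\CQ=\{p\}$ give
\begin{equation}\label{eq:divide}
\P(p\text{ divides }\Delta)=O(p^{-1/2}+n^{-1/4})\qquad(p>K_0).
\end{equation}
Letting $p\to\infty$ gives $\P(\Delta=0)=O(n^{-1/4})$. Now use the two lemmas with $k=n-2$, $j=1$ and $\CQ=\{p:p>K\}$. They give
$$\P(\exists\,p>K:\crk_pL_{n-1}\ge2)\le O(n^{-1/4})+C\,\E\Big[\mathbf 1_{\Delta\ne0}\sum_{p>K,\ p\mid\Delta}\big(p^{-1}+n^{-11/10}\big)\Big].$$
The sum has at most $\log_2H$ terms. By \eqref{eq:H}, the terms $n^{-11/10}$ and the terms $p^{-1}$ with $p>n^2$ contribute $O(n^{-1/20})$. By \eqref{eq:divide}, the rest contributes
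$$\sum_{K<p\le n^2}\frac1p\,O(p^{-1/2}+n^{-1/4})=O(K^{-1/2}+n^{-1/4}\log n).$$
This proves the proposition, and with it Theorem~\ref{thm:lap}.
\end{proof}

\section{Treatment for large primes: the symmetric and skew-symmetric models}\label{sec:iid}

Let $X_n$ be $M_n$ or $A_n$. By \eqref{eq:moment}, all entries have absolute value at most $\exp(n^{1/20})$ with probability $1-o(1)$. Throughout this section we condition on that event. The $x_{ij}$ remain i.i.d.\ and are $\alpha/2$-balanced. All minors are bounded by $H=n^n\exp(n^{21/20})$, even if some columns are replaced by their sum, so \eqref{eq:H} holds. Let $a\ne b$ be two values that $\xi$ takes with positive probability, and take $K_0>|a-b|$.

An alternating matrix also has an invertible principal submatrix whose order is its rank. Hence Lemma~\ref{lem:corank} and its proof hold for $X_n$, with $1-\alpha/2$ in place of $\max(q,1-q)$. Two points need attention: $X_n$ does not kill constant vectors, and the law of $A_n$ need not be invariant under relabeling.

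\begin{proposition}\label{prop:level:iid}
Proposition~\ref{prop:level} holds for $X_n$, with ``non-zero'' in place of ``non-constant''.
\end{proposition}

\begin{proof}
{\bf Step 1.} Choose a bad pair $(p,v)$ as before, and let $Z$ be a largest level set of $v$. Put $S=Z$ if $v$ vanishes on $Z$ or if $|Z|\le n/3$. Otherwise let $S$ consist of $\lfloor n/6\rfloor$ elements of $Z$. In each case $U=S^c\ne\emptyset$ and, for $K_0$ large, $m=|S|\ge m_p$. Also $w=v$ satisfies
\begin{equation}\label{eq:w:iid}
w\text{ is constant on }S,\qquad\mult(w)\le7m,\qquad|\supp(w)\cap U|\ge|U|/6.
\end{equation}
This condition replaces \eqref{eq:w}. Let $\Lambda$ be $(X_n)_{E^c\times U}$ with one more column, the sum of the columns of $(X_n)_{E^c\times S}$. We identify its kernel with the space of vectors $w$ that are constant on $S$ and have $\supp(X_nw)\subset E$. As before, $\Lambda$ is injective over $\Q$ unless $p=p_0$. The extra column raises the bound on the kernel dimension by one, which \eqref{eq:R} allows for. So we obtain $R$, $V$, the submatrix $\Lambda'$ of $\Lambda$ with rows $(U\setminus E)\cup R$, and the event $\CB(S,E,R)$.

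{\bf Step 2.} In the definition of $\CF(U,V)$, replace $d_u$ by the two multisets
$$\{x_{us}:s\in V,\ s<u\}\qquad\text{and}\qquad\{x_{us}:s\in V,\ s>u\}.$$
Then $\CF_0$ determines $\Lambda'$ and $(X_n)_{S\times S}$. Given $\CF_{j-1}$, the $x_{us_j}$ for $u\in U$ are independent, and each is a uniform element of the multiset to which it belongs.

Take $s_1,\dots,s_h$ to be the middle elements of $V$, so that $T$ has a lower part $T_-$ and an upper part $T_+$, each of size at least $m/16$. The multiset containing $x_{us_j}$ includes $(x_{ut})_{t\in T_+}$ if $u<s_j$, and $(x_{ut})_{t\in T_-}$ if $u>s_j$. Suppose that $a$ and $b$ occur in both of these lists with at least half their expected frequencies. Then $x_{us_j}$ is spread at every step, with $\gamma=\min(\P(\xi=a),\P(\xi=b))/32$. So the estimate for good steps is unchanged.

Equation \eqref{eq:rows} now says that $\sum_{u\in U}\pm x_{us_j}w_u$ takes an $\CF_0$-measurable value, where the signs are deterministic. At a good step, at least $|U|/6-|U|/10=|U|/15$ of the terms have a spread variable and a non-zero coefficient. No coefficient $\pm w_u$ is repeated more than $14\mu$ times. Thus \eqref{eq:B} holds with new constants, and Step 3 applies as it stands.
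\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Let $\CG$ be the event of Proposition~\ref{prop:level:iid}, and let $k\in\{n-2,n-1\}$. For $i\in[k+1]$, let $X^{(i)}$ be $X_{k+1}$ with row and column $i$ deleted. It has the law of $X_k$. On $\CG$, both $X^{(i)}$ and $X_{k+1}$ satisfy \eqref{eq:corner}.

Given $X^{(i)}$ and $x_{ii}$, the off-diagonal entries of the deleted column are independent copies of the entry distribution, up to fixed signs. The signs at most double multiplicities. So the proof of Lemma~\ref{lem:restore}, with $I$ the set of all $k$ indices, applies to each pair $(X^{(i)},X_{k+1})$. This gives both cases of the lemma for $M_n$, and the first case for $A_n$. In Lemma~\ref{lem:remove} we keep the average over $i$ instead of appealing to symmetry.

The proof of Proposition~\ref{prop:lap}, with all matrix orders raised by one, now gives the claim for $M_n$. It also bounds $\P(\exists\,p>K:\crk_pA_n\ge2)$ for odd $n$. Indeed, the second case of Lemma~\ref{lem:restore} could arise only for $k=n-2$, and an alternating matrix of odd order is singular modulo every prime. Finally, for even $n$, the inequality $\crk_pA_n\ge3$ implies $\crk_pA_{n-1}\ge2$.
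\end{proof}

\section{Treatment for small primes: the skew-symmetric model}\label{sec:small}

Proposition~\ref{prop:small} is known \cite{NW,Shen} and is needed only for Theorem~\ref{thm:alt}. We include a short qualitative version of the exposure argument of Maples and Shen \cite{Map,Shen}.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We work over $\Z/N\Z$ and put $k_0=\lfloor n/2\rfloor$. For $k_0\le k\le n$, let $\tilde A_k$ be the $n\times n$ alternating matrix with corner $A_k$ whose other entries above the diagonal are independent and uniform. Thus $\tilde A_n=A_n$. We first compare $\tilde A_{k+1}$ with $\tilde A_k$.

With probability $1-o(1/n)$, for each $p\mid N$ we have $\crk_pA_k\le n^{1/4}$, and every non-zero vector of $\ker(A_k/p)$ has at least $\sqrt n$ non-zero coordinates. The first claim is Lemma~\ref{lem:corank}(1) for $A_k$, which uses no bound on the entries. For the second, there are at most $(np)^{\sqrt n}$ vectors to exclude. Each lies in the kernel with probability at most $(1-\alpha)^{k-1}$, as one sees by exposing last a column in its support.

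Fix such an $A_k$, and let $x\in(\Z/N\Z)^k$ be the next column. The cokernel of $A_k$ over $\Z/N\Z$ has at most $N^{n^{1/4}}$ characters. They are the maps $x\mapsto e(v\cdot x/N)$ with $A_kv=0$. A non-zero such $v$ has a multiple of prime order, and therefore has at least $\sqrt n$ non-zero coordinates. Since $\xi$ is non-constant modulo every prime, $|\E\,e(v\cdot x/N)|\le e^{-c_N\sqrt n}$ for some $c_N>0$. So the class of $x$ in the cokernel is within $o(1/n)$ of uniform in total variation.

This class determines $A_{k+1}$ up to congruence $A\mapsto g^TAg$. In turn, the congruence class of $A_{k+1}$ determines the conditional law of $\cok(\tilde A_{k+1})$. Hence the laws of $\cok(\tilde A_{k+1})$ and $\cok(\tilde A_k)$ differ by $o(1/n)$. Summing over $k$, we may replace $A_n$ by $\tilde A_{k_0}$.

Condition on $A_{k_0}$, with all its coranks modulo the primes $p\mid N$ at most $n^{1/4}$. The reductions of $\tilde A_{k_0}$ modulo the maximal prime powers dividing $N$ are then independent, so we may assume that $N$ is a power of $p$. Let $r_k$ be the corank modulo $p$ of the $k\times k$ corner of $\tilde A_{k_0}$. If $k\ge k_0$ and $r_k\ge1$, then $r_{k+1}=r_k-1$ with conditional probability $1-p^{-r_k}\ge1/2$, and otherwise $r_{k+1}=r_k+1$. By comparison with simple random walk, the first $\tau\ge k_0$ with $r_\tau=0$ is at most $3n/4$ with probability $1-o(1)$.

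The corner of order $\tau$ is invertible, so $\tau$ is even. Given $\tau$ and the first $\tau$ rows, the Schur complement of this corner is a uniform alternating matrix of order $n-\tau\ge n/4$. It has the same cokernel as $\tilde A_{k_0}$, and Theorem~\ref{thm:haar} completes the proof.
\end{proof}

\section{Further remarks}\label{sec:remarks}

We show that some condition such as \eqref{eq:moment} is needed in Theorems~\ref{thm:sym} and~\ref{thm:alt}. The construction follows the idea of Koplewitz's counterexample for rectangular matrices \cite{Kop}.

Let $n_1=100$ and $n_{j+1}=n_j^6$. For each $j$, with probability $n_j^{-1/2}$ let $\xi=z_{j,t}$, where $t$ is uniform in $[n_j^5]$. With the remaining probability let $\xi$ be uniform on $\{0,1\}$. Then $\xi$ is $1/4$-balanced for any choice of the integers $z_{j,t}$. We choose them by induction on $j$, treating the current ones at first as indeterminates.

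Split $[n_j]$ into three nearly equal blocks, and consider $M_{n_j}$ or $A_{n_j}$. With probability $1-o(1)$, no $z_{j',t}$ with $j'>j$ is drawn, and no $z_{j,t}$ is drawn twice. The off-diagonal positions of the $z_{j,t}$ form a random graph with edge probability $n_j^{-1/2}$. With probability $1-o(1)$, this graph is connected and non-bipartite inside each block, and the bipartite graph between any two blocks is connected.

For each such pattern and any odd prime $p$, we can give the $z_{j,t}$ values modulo $p$ that make all row sums of the nine block submatrices vanish. This follows from the usual description of the image of the signed or unsigned incidence matrix of a connected graph. The indicator vectors of the three blocks then lie in the kernel modulo $p$.

There are finitely many patterns. Assign a different odd prime to each, and choose the $z_{j,t}$ by the Chinese remainder theorem. With probability tending to one, the matrix of order $n_j$ then has corank at least three modulo some prime. Its cokernel is neither cyclic nor the square of a cyclic group.

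\end{document}
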